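\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\vv}{\textup{\textsf{v}}}
\newcommand{\ee}{\textup{\textsf{e}}}
\newcommand{\dd}{\textup{\textsf{d}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\title{An elementary way past the degeneracy barrier\\ for coloring graphs with no $K_t$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Norin, Postle and Song proved that graphs with no $K_t$ minor are $O(t(\log t)^{\beta})$-colorable for every $\beta>1/4$. We give a short and elementary proof of their theorem, which in fact yields the bound $O(t(\log\log t)^5)$. The minor is obtained from a packing of Steiner trees whose terminals are small dense subgraphs. We assume only two classical results, the theorem of Kostochka and Thomason and the theorem of Duchet and Meyniel.
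\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges. A \emph{minor} of a graph is any graph that arises from one of its subgraphs by edge contractions, and $K_t$ is the complete graph of order $t$. The study of the chromatic number of graphs excluding a minor has been driven by the following conjecture from 1943; see~\cite{Sey16} for its history.

\begin{conj}[Hadwiger~\cite{Had43}]
If $G$ has no $K_t$ minor, then $\chi(G)\le t-1$.
\end{conj}

For more than thirty years the best general upper bound came from greedy coloring and the next theorem.

\begin{thm}[Kostochka~\cite{Kos84}, Thomason~\cite{Tho84}]\label{t:KT}
Every non-null graph with no $K_t$ minor has a vertex of degree $O(t\sqrt{\log t})$.
\end{thm}

Random graphs show that Theorem~\ref{t:KT} is sharp, so degeneracy alone can give nothing better. Norin, Postle and Song were the first to get past this barrier.

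\begin{thm}[\cite{NPS23}]\label{t:NPS}
For every $\beta>1/4$, graphs with no $K_t$ minor have chromatic number $O(t(\log t)^\beta)$.
\end{thm}

Much more is now known. After further work of Postle~\cite{Pos20}, Delcourt and Postle~\cite{DP25} obtained the bound $O(t\log\log t)$, Liu and Luo~\cite{LL26} obtained $O(t\log\log\log t)$, and Norin and Steiner~\cite{NS26} obtained $O(t)$. A linear bound for list coloring was proved by OpenAI~\cite{OAIlist}, with a shorter proof by Gu and Xu~\cite{GX26} and explicit constants by Postle and Wood~\cite{PW26}. Counterexamples to the conjecture itself were announced in~\cite{OAIcounter}.

None of these upper bounds has a short proof. To our knowledge, all the improvements on Theorem~\ref{t:NPS} rest on the method of chromatic separability~\cite{Pos20,DP25}, which builds the minor by one sequential and one recursive construction. The simplest route we know to Theorem~\ref{t:NPS} itself follows~\cite{NPS23}, with its density increment argument replaced by a later theorem on small dense subgraphs~\cite{DP25,Lin26,WY26}. Besides that theorem, this route needs Kawarabayashi's bound on the connectivity of contraction-critical graphs~\cite{Kaw07}, Mader's theorem on highly connected subgraphs~\cite{Mad72}, three results of Bollob\'as and Thomason~\cite{BT96}, and a lemma producing a rooted clique minor together with a disjoint linkage.

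The purpose of this paper is to give a proof that needs none of these tools. It establishes the following bound, which implies Theorem~\ref{t:NPS}.

\begin{thm}\label{t:main}
Graphs with no $K_t$ minor have chromatic number $O(t(\log\log t)^5)$.
\end{thm}

The only results used without proof are Theorem~\ref{t:KT} and the Duchet--Meyniel bound on the independence number. We keep the overall plan of~\cite{NPS23}, and in Section~\ref{s:outline} we reduce Theorem~\ref{t:main} to two statements:
\begin{itemize}
\item Theorem~\ref{t:small}, which finds a small subgraph with good routing properties in any dense graph with no $K_t$ minor, and
\item Theorem~\ref{t:build}, which turns $O(\log^2 t)$ such subgraphs into a $K_t$ minor.
\end{itemize}
The main new idea is in the proof of Theorem~\ref{t:build}, given in Section~\ref{s:build}. We treat the small subgraphs as terminals and pack Steiner trees through them, using a lemma of Cheriyan and Salavatipour~\cite{CS07}. Each of the $t$ branch sets then visits many of the subgraphs, and one random vertex per visit supplies all the adjacencies. Theorem~\ref{t:small} is known, and Section~\ref{s:force} gives a short proof of it. Section~\ref{s:remarks} contains two remarks.

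\subsubsection*{Notation}

We write $\vv(G)$ and $\ee(G)$ for the numbers of vertices and edges of $G$, and call $\dd(G)=\ee(G)/\vv(G)$ its \emph{density}. For $X\subseteq V(G)$, the set of vertices outside $X$ with a neighbor in $X$ is $N_G(X)$, or just $N(X)$. The set $X$ is \emph{connected} if it is non-empty and the induced subgraph $G[X]$ is connected. Thus $G$ has a $K_t$ minor if it has $t$ disjoint connected sets, every two of which are joined by an edge. We let $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm.

\section{Outline of the proof}\label{s:outline}

It suffices to prove Theorem~\ref{t:main} for large $t$. We therefore fix $t\ge 3$ so large that the degree in Theorem~\ref{t:KT} is at most $t\log t$, and for the rest of the paper we set
\[
L=\lceil\log t\rceil,\qquad r=64L^2,\qquad \lambda=\lceil\log_2 r\rceil,\qquad k=144\lambda^2t.
\]
Note that $\lambda=O(\log\log t)$. We will show that $60\lambda^3k$ colors suffice.

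\subsubsection*{Small graphs.}

As in~\cite{NPS23}, graphs with few vertices are colored by repeatedly removing large independent sets.

\begin{thm}[Duchet and Meyniel~\cite{DM82}]\label{t:DM}
Every graph $G$ with no $K_t$ minor has an independent set with at least $\vv(G)/(2t)$ vertices.
\end{thm}

\begin{cor}\label{c:small}
If $G$ has no $K_t$ minor and $\vv(G)\le r^2t$, then $\chi(G)\le 4\lambda t$.
\end{cor}

\begin{proof}
Remove a largest independent set $3\lambda t$ times. At most $r^2t\,e^{-3\lambda/2}\le 4^\lambda t\,e^{-3\lambda/2}\le t$ vertices remain, and each of them can receive its own color.
\end{proof}

\subsubsection*{Small knitted subgraphs.}

Adapting terminology from~\cite{BT96}, we call a non-null graph $H$ \emph{$k$-knitted} if it has minimum degree at least $k$ and the following holds: whenever $S_1,\dots,S_p\subseteq V(H)$ are disjoint non-empty sets of total size at most $k$, there are disjoint connected sets $K_1,\dots,K_p$ in $H$ with $S_i\subseteq K_i$ for all $i$. In particular $H\setminus S$ is connected whenever $|S|\le k-2$, as we see by taking for the $S_i$ a pair of vertices outside $S$ and the singletons of $S$.

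\begin{thm}\label{t:small}
Every graph with no $K_t$ minor and density at least $25\lambda^3k$ has a $k$-knitted subgraph on at most $16tL$ vertices.
\end{thm}

\subsubsection*{Building a $K_t$ minor.}

A set $X\subseteq V(G)$ is \emph{$k$-inseparable in $G$} if, for every $S\subseteq V(G)$ with $|S|<k$, at most one component of $G\setminus S$ meets $X$.

\begin{thm}\label{t:build}
Let $X$ be $k$-inseparable in $G$, and let $H_1,\dots,H_r$ be vertex-disjoint $k$-knitted subgraphs of $G[X]$, each on at most $16tL$ vertices. Then $G$ has a $K_t$ minor.
\end{thm}

Since the paths joining the $H_i$ may leave $X$, we do not need a highly connected graph. The following standard observation, in the spirit of~\cite{Mad72}, is enough.

\begin{lem}\label{l:insep}
Every non-null graph $G$ has a non-empty $k$-inseparable set $X$ with $|N(X)|\le 2k$.
\end{lem}

\begin{proof}
Let $X$ be a minimal non-empty set with $|N(X)|\le 2k$; note that $V(G)$ is a candidate. Suppose that $|S|<k$ and two components of $G\setminus S$ meet $X$. One of them, say $F$, contains at most $k$ vertices of $N(X)$. Then $X'=X\cap V(F)$ is a non-empty proper subset of $X$, and $N(X')\subseteq S\cup(N(X)\cap V(F))$ has at most $2k$ vertices, a contradiction.
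\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $c=60\lambda^3k=8640\lambda^5t$. Suppose that some graph $G$ with no $K_t$ minor is not $c$-colorable, and choose $G$ with $\vv(G)$ minimum. Let $X$ be as in Lemma~\ref{l:insep}. The graph $G\setminus X$ has a $c$-coloring, in which at most $2k$ colors appear on $N(X)$. This coloring does not extend to $G$, so $\chi(G[X])>c-2k$.

Take a maximal collection of vertex-disjoint $k$-knitted subgraphs of $G[X]$, each on at most $16tL$ vertices, and let $Y$ be the union of their vertex sets. By Theorem~\ref{t:build} the collection has fewer than $r$ members, so $|Y|\le 16tLr\le r^2t$. Corollary~\ref{c:small} gives $\chi(G[Y])\le 4\lambda t\le k$, and hence $\chi(G[X\setminus Y])>c-3k$. Therefore $G[X\setminus Y]$ has a subgraph of minimum degree at least $c-3k\ge 50\lambda^3k$. Applying Theorem~\ref{t:small} to this subgraph, we can enlarge the collection, a contradiction.
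\end{proof}

\section{Building a $K_t$ minor}\label{s:build}

Let $Z$ be an independent set in a graph $G$. A \emph{connector for $Z$} is a set $C\subseteq V(G)\setminus Z$ such that $G[C\cup Z]$ is connected. The next lemma is the theorem of Cheriyan and Salavatipour~\cite{CS07} on element-disjoint Steiner trees. We include a proof, which has the same two steps as theirs: the reduction of Hind and Oellermann~\cite{HO96} to bipartite graphs, and a random coloring.

\begin{lem}[\cite{CS07}]\label{l:pack}
Let $q\ge1$ be an integer, and let $Z$ be an independent set in a graph $G$ with $2\le|Z|\le 2^\lambda$. Suppose that $Z$ lies in one component of $G\setminus S$ for every $S\subseteq V(G)\setminus Z$ with $|S|<12\lambda q$. Then there are $q$ disjoint connectors for $Z$.
\end{lem}

\begin{proof}
Let $p=12\lambda q$. We use induction on $\ee(G)$.

Suppose first that $G\setminus Z$ has an edge $uv$. Disjoint connectors in $G-uv$ or in $G/uv$ yield disjoint connectors in $G$, so it is enough to show that one of these two graphs satisfies the hypothesis. If neither does, then $V(G)$ has partitions $(A,S,B)$ and $(A',S',B')$ such that $S\cup S'$ avoids $Z$, each of $A,B,A',B'$ meets $Z$, and
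\begin{itemize}
\item $|S|<p$, and no edge other than $uv$ joins $A$ to $B$;
\item $|S'|\le p$, $u,v\in S'$, and no edge joins $A'$ to $B'$.
\end{itemize}
After exchanging $A'$ and $B'$ if necessary, both $A\cap A'$ and $B\cap B'$ meet $Z$. Neither set contains $u$ or $v$, so
\[
N(A\cap A')\subseteq (S\setminus B')\cup(S'\cap A)\qquad\text{and}\qquad N(B\cap B')\subseteq (S\setminus A')\cup(S'\cap B).
\]
The sizes of the right-hand sides add up to $|S|+|S'|<2p$. Thus one of the two neighborhoods has fewer than $p$ vertices. It avoids $Z$ and separates $A\cap A'$ from $B\cap B'$ in $G$, a contradiction.

We may now assume that $G\setminus Z$ has no edges. Color its vertices independently and uniformly with colors from $[p]$. For $I\subseteq[p]$, let $G_I$ be the subgraph induced by $Z$ and the vertices with colors in $I$, and let $c_I$ be the number of its components that meet $Z$.

Fix $j\in[p]\setminus I$, condition on $G_I$, and suppose that $c_I\ge2$. Let $F$ be one of these components. The vertices with neighbors in both $Z\cap V(F)$ and $Z\setminus V(F)$ separate these two sets, so there are at least $p$ of them, and none has its color in $I$. With probability at least $1-(1-1/p)^p>1/2$ one of them has color $j$, and then $F$ merges with another component in $G_{I\cup\{j\}}$. If $x$ components take part in mergers, the number of components drops by at least $x/2$. Hence the conditional expectation of $c_{I\cup\{j\}}$ is at most $\frac34c_I$. If instead $c_I=1$, then $c_{I\cup\{j\}}=1$. It follows that
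\[
\mathbb E[c_{I\cup\{j\}}-1]\le\tfrac34\,\mathbb E[c_I-1].
\]
So if $|I|=6\lambda$, then $\mathbb P(c_I>1)\le(3/4)^{6\lambda}2^\lambda\le1/2$. Split $[p]$ into $2q$ sets $I$ of size $6\lambda$. For some coloring at least $q$ of them have $c_I=1$, and the components containing $Z$ provide $q$ disjoint connectors.
\end{proof}

To prove Theorem~\ref{t:build} we represent each $H_i$ by a terminal. A difficulty is that the connectors may use more vertices of some $H_i$ than we can knit together. We therefore apply Lemma~\ref{l:pack} twice. The first application only identifies the overloaded subgraphs, which are then no longer treated as terminals.

\begin{proof}[Proof of Theorem~\ref{t:build}]
Let $q=12\lambda t$, so that $k=12\lambda q\ge 4q+t$. Form $G_1$ from $G$ by adding an independent set $Z=\{z_1,\dots,z_r\}$, where the neighborhood of $z_i$ is $V(H_i)$.

\medskip\noindent\emph{The first packing.}
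Each $H_i$ has more than $k$ vertices and $X$ is $k$-inseparable, so deleting fewer than $k$ vertices of $G$ from $G_1$ leaves $Z$ in one component. By Lemma~\ref{l:pack} there are disjoint connectors $C_1,\dots,C_q$ for $Z$ in $G_1$, and we take each of them to be minimal.

We claim that $\sum_{i}|C_j\cap V(H_i)|<2r$ for every $j$. The edges between $Z$ and $C_j$ form disjoint stars, so they all lie in some spanning tree of $G_1[C_j\cup Z]$. By minimality, no vertex of $C_j$ is a leaf of this tree. As a tree has average degree less than two, the degrees in it of $z_1,\dots,z_r$ sum to less than $2r$, which is the claim.

Let $W=C_1\cup\dots\cup C_q$ and $I=\{i\in[r]:|W\cap V(H_i)|\le4q\}$. By the claim, $|I|\ge r/2$.

\medskip\noindent\emph{The second packing.}
Let $Z'=\{z_i:i\in I\}$, and let $G_2$ be the subgraph of $G_1$ induced by
\[
Z'\cup W\cup\bigcup_{h\in[r]\setminus I}V(H_h).
\]
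Let $S\subseteq V(G_2)\setminus Z'$ with $|S|<q$. Some $C_j$ avoids $S$, and any two vertices of $Z'$ are joined by a path in $G_1[C_j\cup Z]$. Every $z_h\notin Z'$ on such a path can be bypassed through $H_h\setminus S$, which is connected. Thus $Z'$ lies in one component of $G_2\setminus S$. By Lemma~\ref{l:pack} there are disjoint connectors $D_1,\dots,D_t$ for $Z'$ in $G_2$. For each $i\in I$, the sets $D_1,\dots,D_t$ meet $V(H_i)$ only in $W$, and so in at most $4q$ vertices in total.

\medskip\noindent\emph{The branch sets.}
For $i\in I$, the graph $H_i\setminus W$ has minimum degree at least $k-4q\ge t$ and at most $16tL$ vertices. Independently for each $i\in I$, choose a uniformly random sequence $x_{i,1},\dots,x_{i,t}$ of distinct vertices of $H_i\setminus W$. For $a\ne b$, the vertices $x_{i,a}$ and $x_{i,b}$ are adjacent with probability at least $1/(16L)$. The probability that this fails for every $i\in I$ is at most $e^{-|I|/(16L)}\le e^{-2L}\le t^{-2}$. We can therefore fix the sequences so that for all distinct $a,b\in[t]$ there is $i\in I$ with $x_{i,a}x_{i,b}\in E(G)$.

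For $i\in I$, since $H_i$ is $k$-knitted and $4q+t\le k$, there are disjoint connected sets $K_{i,1},\dots,K_{i,t}$ in $H_i$ with $(D_a\cap V(H_i))\cup\{x_{i,a}\}\subseteq K_{i,a}$. Put
\[
B_a=D_a\cup\bigcup_{i\in I}K_{i,a}\qquad(a\in[t]).
\]
These sets are disjoint, because $D_a\cap V(H_i)\subseteq K_{i,a}$ for $i\in I$. Each $B_a$ is connected in $G$, because $G_2[D_a\cup Z']$ is connected and $K_{i,a}$ is a connected set containing all neighbors of $z_i$ in $D_a$. Every two of them are joined by an edge, by the choice of the $x_{i,a}$. Hence $G$ has a $K_t$ minor.
\end{proof}

\section{Finding a small dense subgraph}\label{s:force}

We now prove Theorem~\ref{t:small}. Delcourt and Postle~\cite{DP25} showed that a graph with no $K_t$ minor and density at least a large constant times $t$ has a subgraph of comparable density on $O(t\log^3t)$ vertices. The sharp order $t\log t$ was obtained by Lin~\cite{Lin26}; see also Wang and Yang~\cite{WY26}. From~\cite{DP25} we take the idea of growing connected sets one at a time and controlling them by a bound for unbalanced bipartite graphs. Let $m=2tL$.

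\subsection{Unbalanced bipartite graphs}

The first lemma is a crude form of a theorem of Norin and Postle~\cite{NP23}, and is proved by a simple version of their argument.

\begin{lem}\label{l:bip}
If $G$ has no $K_t$ minor and has a bipartition $(A,B)$, then $\ee(G)\le t|A|+m|B|$.
\end{lem}

\begin{proof}
Take a counterexample with $\vv(G)$ minimum. Then the vertices of $A$ have degree more than $t$, and those of $B$ have degree more than $m$. By Theorem~\ref{t:KT} some vertex $a$ has degree at most $tL$, and necessarily $a\in A$. Let $b_1,\dots,b_t$ be distinct neighbors of $a$.

For $i\ne j$, deleting $a$ and identifying $b_i$ with $b_j$ produces a bipartite minor of $G$ with one vertex fewer on each side. It is not a counterexample, so more than $m$ edges were lost. At most $tL$ of them were incident with $a$, and so $b_i$ and $b_j$ have more than $m-tL=tL$ common neighbors.

Now contract each vertex of $A$ that has a neighbor in $\{b_1,\dots,b_t\}$ onto one such neighbor, chosen uniformly and independently. The probability that $b_i$ and $b_j$ remain non-adjacent is at most $(1-2/t)^{tL}\le t^{-2}$. Thus with positive probability we obtain a $K_t$ minor, a contradiction.
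\end{proof}

\subsection{General graphs}

\begin{lem}\label{l:dense}
Let $d\ge1$ be an integer. If $G$ has no $K_t$ minor and $\dd(G)>d+8t$, then $G$ has a non-null subgraph with fewer than $8m$ vertices and minimum degree at least $d$.
\end{lem}

\begin{proof}
Suppose that there is no such subgraph, and let $n=\vv(G)$. We partition $V(G)$ into connected sets $T_1,T_2,\dots$ as follows. While $F=G\setminus(T_1\cup\dots\cup T_{i-1})$ is non-null, let $T_i$ be a maximal connected set $T$ in $F$ such that
\begin{equation}\label{e:grow}
|\{e\in E(F): e\text{ has an end in }T\}|\le d|T|+|N_F(T)|,
\end{equation}
and let $N_i=N_F(T_i)$. Such a set exists, as any single vertex satisfies~\eqref{e:grow}.

We claim that $N_i=\emptyset$ or $|N_i|\ge8m$. Otherwise, by our assumption, some $v\in N_i$ has at most $d-1$ neighbors in $N_i$. Let $x$ be the number of its neighbors in $F$ outside $T_i\cup N_i$. Adding $v$ to $T_i$ raises the left side of~\eqref{e:grow} by at most $d-1+x$, and the right side by exactly $d-1+x$. This contradicts the maximality of $T_i$.

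Let $M=\sum_i|N_i|$. Summing~\eqref{e:grow} over all $i$ gives $\ee(G)\le dn+M$. By the claim, at most $M/(8m)$ of the sets $T_i$ have $N_i\ne\emptyset$. Select each of these sets independently with probability $1/2$. For $v\in N_i$, the probability that $T_i$ is selected while the set containing $v$ is not is at least $1/4$. Fix a selection in which this happens for at least $M/4$ pairs $(i,v)$. Contract each selected set to a vertex, let $B$ consist of these new vertices, and let $A$ consist of all other vertices. The edges between $A$ and $B$ form a bipartite minor of $G$, so Lemma~\ref{l:bip} gives
\[
\frac M4\le tn+m\cdot\frac{M}{8m}.
\]
Hence $M\le8tn$ and $\ee(G)\le(d+8t)n$, a contradiction.
\end{proof}

\subsection{From dense to knitted}

In a small dense graph, disjoint paths can be found greedily once we pass to an expanding subgraph. This is a simple case of the sublinear expander method of Koml\'os and Szemer\'edi~\cite{KS94}; see also~\cite{SS15}.

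\begin{lem}\label{l:knit}
If $\vv(G)\le2^\lambda k$ and $\dd(G)\ge12\lambda^3k$, then $G$ has a $k$-knitted subgraph.
\end{lem}

\begin{proof}
Let $s=4\lambda^2k$. Let $j\ge0$ be the least integer for which $G$ has a non-null subgraph $H$ with
\[
\vv(H)\le2^js\qquad\text{and}\qquad\dd(H)\ge(2j+1)s,
\]
and choose such an $H$ with $\vv(H)$ minimum. We have $j\le\lambda$ because of $G$ itself, and $j\ge1$ because $\dd(H)<\vv(H)$. By the minimality of $H$, every $Y\subseteq V(H)$ is incident with at least $(2j+1)s|Y|$ edges of $H$. In particular, $H$ has minimum degree at least $3s\ge k$.

We claim that if $|S|\le s$, then any two vertices of $H\setminus S$ are at distance at most $4\lambda^2$ in $H\setminus S$. Let $Y_i$ be the ball of radius $i$ around a vertex in $H\setminus S$, so that $|Y_1|\ge s$. At most $s|Y_i|$ edges join $Y_i$ to $S$, and all other edges incident with $Y_i$ lie in $H[Y_{i+1}]$. As long as $|Y_{i+1}|\le2^{j-1}s$, the minimality of $j$ therefore gives
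\[
2js|Y_i|\le\ee(H[Y_{i+1}])<(2j-1)s|Y_{i+1}|.
\]
Thus the ball at least doubles every $2j-1$ steps until its size exceeds $2^{j-1}s\ge\vv(H)/2$. This happens by radius $1+j(2j-1)\le2\lambda^2$. Any two balls of radius $2\lambda^2$ therefore meet, which proves the claim.

Now let $S_1,\dots,S_p\subseteq V(H)$ be disjoint non-empty sets of total size at most $k$. In each $S_i$, join one fixed vertex to every other vertex by a path of length at most $4\lambda^2$. Choose these paths one at a time, so that the interior of each avoids $S_1\cup\dots\cup S_p$ and all earlier paths. There are fewer than $k$ paths, so we never have to avoid more than $k+k(4\lambda^2-1)=s$ vertices, and the claim supplies the next path. Each $S_i$ together with its paths forms a connected set, and these sets are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small}]
Apply Lemma~\ref{l:dense} with $d=24\lambda^3k$, noting that $d+8t<25\lambda^3k$. The resulting subgraph has density at least $12\lambda^3k$ and fewer than $8m=16tL\le2^\lambda k$ vertices. By Lemma~\ref{l:knit} it contains a $k$-knitted subgraph.
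\end{proof}

\section{Concluding remarks}\label{s:remarks}

\subsubsection*{Further improvements.}

We used Lemma~\ref{l:knit} to keep the proof elementary. By theorems of Mader~\cite{Mad72} and of Bollob\'as and Thomason~\cite{BT96}, there is an absolute constant $C$ such that every graph of density at least $Ck$ has a $k$-knitted subgraph. Quoting this in place of Lemma~\ref{l:knit} removes the factor $\lambda^3$ from Theorem~\ref{t:small}, and the same proof then gives $O(t(\log\log t)^2)$ colors. The two remaining factors of $\log\log t$ come from the two applications of Lemma~\ref{l:pack}.

\subsubsection*{Many highly connected subgraphs.}

Norin, Postle and Song~\cite[Section~6]{NPS23} asked whether, for some constant $C$, a $K_t$ minor is forced in every $Ct$-connected graph that contains $(\log t)^C$ disjoint $Ct$-connected subgraphs. Theorem~\ref{t:build} and the form of Theorem~\ref{t:small} just described show that, for large $t$, the answer is positive when both connectivities are raised to $Ct(\log\log t)^2$, and that $O(\log^2t)$ subgraphs then suffice.

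\end{document}
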